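\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
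\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Specialization of the Shintani Generating Class]{A Short Proof of the Specialization Formula for the Shintani Generating Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai, Hagihara, Yamada and Yamamoto attached to a totally real field an equivariant cohomology class on a punctured algebraic torus, the Shintani generating class. They proved that its derivatives specialize at torsion points to the values of Lerch zeta functions at nonpositive integers. We give a short, self-contained proof of this theorem which uses neither a Shintani decomposition nor an integral representation of a zeta function. The coefficients of the defining cocycle are local homology classes. This gives the cocycle relation, and shows that the value of the cocycle on any fundamental cycle is a rational function whose coefficients add up to one on each orbit of the units. Euler's transformation of series, applied to this one function, then gives the zeta values.
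\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}\label{sec: intro}

For a root of unity $\xi\neq1$, the series $\sum_{n\geq1}\xi^nn^{-s}$ extends to an entire function, and a rule going back to Euler gives its value at a nonpositive integer $-k$ as
\begin{equation}\label{eq: classical}
	\Bigl(t\frac{d}{dt}\Bigr)^k\frac{t}{1-t}\,\bigg|_{t=\xi}.
\end{equation}
Shintani \cite{Shi76} found formulas of this kind for totally real fields, with rational functions that depend on a decomposition of the positive orthant into cones. Bannai, Hagihara, Yamada and Yamamoto \cite{BHYY} removed this choice from the statement, by replacing $t/(1-t)$ with a cohomology class. Their proof still passes through a decomposition, which moreover has to be adapted to the torsion point. In this article we remove the decomposition from the proof as well, and we reduce the analysis to Taylor's formula.

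We begin with the statement. Fix a totally real field $F$ of degree $g$ and, as in \cite{BHYY}, a numbering of its real embeddings. Write $\cO_{F+}$ for the set of totally positive elements of the ring of integers $\cO_F$, write $\Delta$ for the group of totally positive units, and write $N$ for the norm. Put
\[
	\bbT:=\Hom_\bbZ(\cO_F,\mathbb{G}_m)=\Spec\bbZ[t^\beta\mid\beta\in\cO_F],
	\qquad U:=\bbT\setminus\{1\}.
\]
A unit $\eps\in\Delta$ acts on both schemes by $[\eps]^*t^\beta=t^{\eps\beta}$. A torsion point $\xi\in\bbT(\bbC)$ is a character of $\cO_F$ of finite order. Its values generate a field $\bbQ(\xi)$, and its stabilizer $\Delta_\xi$ has finite index in $\Delta$.

\begin{definition}
The \emph{Lerch zeta function} of a torsion point $\xi$ is
\[
	\cL(\xi\Delta,s):=\sum_{\beta\in\Delta_\xi\backslash\cO_{F+}}\xi(\beta)N(\beta)^{-s}
	\qquad(\re s>1).
\]
\end{definition}

The role of $t\,d/dt$ is played by the differential operator $\partial$ on $\bbT$ with $\partial t^\beta=N(\beta)t^\beta$. We prove the following, which is \cite[Theorems 1.3 and 5.1]{BHYY}.

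\begin{theorem}\label{thm: intro}
\leavevmode
\begin{enumerate}
\item \textup{(Proposition \ref{prop: class})} Shintani's rational functions $\cG_\ba$ of Definition \ref{def: G} form an invariant \v Cech cocycle. They therefore define a canonical class
\[
	\cG\in H^{g-1}(U/\Delta,\sO_\bbT).
\]
\item \textup{(Theorem \ref{thm: main})} Let $\xi\neq1$ be a torsion point. Then $\cL(\xi\Delta,s)$ extends to an entire function. There is a canonical isomorphism $H^{g-1}(\xi/\Delta_\xi,\sO_\xi)\cong\bbQ(\xi)$, under which the pullback $\partial^k\cG(\xi)$ of $\partial^k\cG$ to $\xi$ satisfies
\[
	\partial^k\cG(\xi)=\cL(\xi\Delta,-k)\qquad\text{for all integers }k\geq0.
\]
\end{enumerate}
\end{theorem}

The class, the operator and the isomorphism are those of \cite{BHYY}; see Remark \ref{rem: same}. For $F=\bbQ$ the theorem is the rule \eqref{eq: classical}.

Our proof rests on two observations. The first is that the coefficient of $t^\beta$ in $\cG_\ba$ is the class of a simplex in the local homology of the space of positive rays, at a point next to the ray of $\beta$. A boundary has local class $0$, which is the cocycle relation. A fundamental cycle of the quotient by $\Delta_\xi$ has local class $1$. So the value of the cocycle on \emph{any} such cycle is a rational function $f=\sum a(\beta)t^\beta$ whose coefficients add up to $1$ on each $\Delta_\xi$-orbit. The simplices of the cycle may overlap or degenerate, and for this reason we are free to choose their vertices so that $f$ is regular at $\xi$.

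The second observation is that, if $f=P/Q$ with $Q(\xi)=1$, then $f$ differs from a polynomial by $(1-Q)^mf$. On the series $\sum a(\beta)\xi(\beta)N(\beta)^{-s}$, the factor $(1-Q)^m$ acts as a finite difference of order $m$. It improves convergence, and for large $m$ it kills every term at $s=-k$. Only the polynomial remains, and for a polynomial the formula is the definition of $\partial$.

By comparison, the proof in \cite{BHYY} quotes four results: the existence of a simplicial fan stable under the units, obtained by modifying the construction of \cite{Shi76}; the partition of the orthant by the perturbed cones of such a fan \cite[Proposition 5.6]{Yam10}; the cocycle relation for perturbed cones \cite[Proposition 6.2]{Yam10}; and Shintani's continuation and evaluation of the zeta function of a cone. It also proves that the equivariant \v Cech resolution is acyclic, and it deforms the fan to move the poles away from $\xi$. We need no fan, partition or deformation, and no acyclicity on $U$. The cocycle relation and the evaluation come from the two observations above. What we take as known is Dirichlet's unit theorem, the elementary theory of resolutions, and singular homology up to excision and the fundamental class.

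Both observations have precedents. The perturbation of cones along a coordinate axis is due to Colmez \cite{Col24} and Yamamoto \cite{Yam10}. Diaz y Diaz and Friedman \cite{DF14} used topological degree to construct signed fundamental domains, and Lemma \ref{lem: one} is a form of their theorem. Charollois, Dasgupta and Greenberg \cite{CDG15} deduced that theorem from the special units of \cite{Col88} and a cocycle relation proved by induction on the dimension. They obtained zeta values by pairing a cocycle with a homology class and applying Shintani's formula. The closest precedent for \S\ref{sec: specialization} is the work of Bekki \cite[\S8]{Bek23}, who produces cones from a homology class in order to specialize a different cocycle. On the analytic side, Sondow \cite{Son94} evaluated the Riemann zeta function by Euler's transformation, and de Crisenoy and Essouabri \cite{CE08} continued twisted series in several variables by a related shift argument. Our contribution is to put these ideas in a form in which they prove all of Theorem \ref{thm: intro} with no input from Shintani's theory. For later work on the class, see \cite{BHYY22} for arbitrary ideal classes and $p$-adic polylogarithms, and \cite{Bez26} for a comparison with the topological polylogarithm by means of Shintani decompositions.

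\tableofcontents

The analytic step is carried out in \S\ref{sec: Euler}. In \S\ref{sec: cohomology} we fix our conventions on equivariant cohomology. We construct the class in \S\ref{sec: class} and compute its specializations in \S\ref{sec: specialization}.

\section{Euler Transformation}\label{sec: Euler}

In this section we attach a Dirichlet series to a rational function on $\bbT$ and evaluate it at the nonpositive integers.

The numbered embeddings identify $F\otimes\bbR$ with $\bbR^g$. We write $x^{(1)},\ldots,x^{(g)}$ for the coordinates of $x$, so that $N(x)$ is their product and $\Tr(x)$ is their sum. The open positive orthant is denoted by $\bbR^g_+$. A finite tuple $\ba=(\alpha_j)$ of elements of $\cO_{F+}$ generates the \emph{cone} $\sigma_\ba:=\sum_j\bbR_{\geq0}\alpha_j$.

Let $\omega_1,\ldots,\omega_g$ be a basis of $\cO_F$ and put $t_j:=t^{\omega_j}$. Given a polynomial function $p\colon\bbR^g\to\bbC$, substitute $t_j\,\partial/\partial t_j$ for $y_j$ in $p(\sum_j y_j\omega_j)$. The result is a differential operator $\partial_p$ of order $\deg p$, characterized by
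\[
	\partial_p\,t^\beta=p(\beta)t^\beta.
\]
The norm form has integer coefficients and is $\Delta$-invariant. Hence $\partial:=\partial_N$ is defined over $\bbZ$, has order $g$, and commutes with $\Delta$.

Let $\widehat R$ be the set of formal series $\sum a(\beta)t^\beta$ with complex coefficients and exponents in $\cO_{F+}\cup\{0\}$. It is a ring, because only finitely many exponents have trace below a given bound. Let $R$ be the subring of finite sums. For a fixed torsion point $\xi$ and a series $f=\sum a(\beta)t^\beta$ without constant term, put
\[
	Z(f,s):=\sum_{\beta\in\cO_{F+}}a(\beta)\xi(\beta)N(\beta)^{-s}.
\]

\begin{proposition}\label{prop: Euler}
Suppose that the function $a$ is bounded and is supported in $\sigma\setminus\{0\}$ for some cone $\sigma$. Suppose also that $Qf=P$ for some $P,Q\in R$ with $Q(\xi)\neq0$. Then $Z(f,s)$ converges absolutely for $\re s>1$, extends to an entire function, and satisfies
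\[
	Z(f,-k)=\bigl(\partial^k(P/Q)\bigr)(\xi)\qquad\text{for all integers }k\geq0.
\]
\end{proposition}

\begin{proof}
On $\sigma$, each coordinate $\beta^{(i)}$ lies between two positive constant multiples of the Euclidean length $|\beta|$. So $N(\beta)$ is comparable to $|\beta|^g$, which gives absolute convergence for $\re s>1$.

Scale $P$ and $Q$ so that $Q(\xi)=1$, and put $D:=1-Q$. For any $m\geq1$ we have
\begin{equation}\label{eq: split}
	f=P_m+D^mf,\qquad P_m:=(1+D+\cdots+D^{m-1})P\in R,
\end{equation}
and $P_m$ has no constant term. Write $D^m=\sum_\gamma b(\gamma)t^\gamma$, a finite sum. For $\re s>1$, the identity \eqref{eq: split} gives
\begin{equation}\label{eq: Euler}
	Z(f,s)=Z(P_m,s)+\sum_\beta a(\beta)\xi(\beta)E(\beta,s),
\end{equation}
where
\[
	E(\beta,s):=\sum_\gamma b(\gamma)\xi(\gamma)N(\beta+\gamma)^{-s}.
\]
Since $D(\xi)=0$, the function $D^m$ vanishes to order at least $m$ at $\xi$. Therefore
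\begin{equation}\label{eq: moments}
	\sum_\gamma b(\gamma)\xi(\gamma)p(\gamma)=(\partial_pD^m)(\xi)=0
	\qquad\text{whenever }\deg p<m.
\end{equation}
Now write
\[
	N(\beta+\gamma)^{-s}=N(\beta)^{-s}\prod_{i=1}^g\bigl(1+\gamma^{(i)}/\beta^{(i)}\bigr)^{-s}.
\]
For $\beta\in\sigma\cap\cO_{F+}$ and the finitely many $\gamma$ that occur, the ratios $\gamma^{(i)}/\beta^{(i)}$ are nonnegative and $O(|\beta|^{-1})$. By Taylor's formula in these ratios, the product is a polynomial in $\gamma$ of degree less than $m$, with coefficients depending on $\beta$ and $s$, plus an error $O(|\beta|^{-m})$. The polynomial contributes nothing to $E(\beta,s)$ by \eqref{eq: moments}, so
\[
	E(\beta,s)=O\bigl(|\beta|^{-g\re s-m}\bigr)
\]
locally uniformly in $s\in\bbC$. Thus \eqref{eq: Euler} continues $Z(f,s)$ holomorphically to $\re s>1-m/g$. As $m$ is arbitrary, $Z(f,s)$ is entire.

Take $m>g(k+1)$, so that this half-plane contains $-k$. The polynomial $N(\beta+\gamma)^k$ has degree $gk<m$ in $\gamma$, hence $E(\beta,-k)=0$ for every $\beta$ by \eqref{eq: moments}. It follows that
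\[
	Z(f,-k)=Z(P_m,-k)=(\partial^kP_m)(\xi).
\]
Finally, $P/Q-P_m=D^mP/Q$ vanishes to order at least $m$ at $\xi$, while $\partial^k$ has order $gk<m$. So we may replace $P_m$ by $P/Q$ on the right.
\end{proof}

\section{Equivariant Cohomology}\label{sec: cohomology}

In this section we recall how an invariant \v Cech cocycle gives an equivariant cohomology class, and how that class is pulled back to a point.

For a scheme $Y$ with an action of a group $G$, the functors $H^q(Y/G,-)$ are the right derived functors of $\sF\mapsto\Gamma(Y,\sF)^G$ on equivariant abelian sheaves \cite[Chapitre V]{Gro57}. (For an equivariant $\sO_Y$-module, deriving among such modules gives the same groups, since sheaves coinduced from flasque modules are acyclic in both categories.) In particular $\partial$ acts on $H^q(U/\Delta,\sO_\bbT)$.

Let $A$ be the set of elements of $\cO_{F+}$ that are not divisible by any rational integer greater than $1$. It is stable under $\Delta$ and generates the group $\cO_F$. Hence the open sets $U_\alpha:=\bbT\setminus\{t^\alpha=1\}$ for $\alpha\in A$ cover $U$. For a tuple $\ba=(\alpha_j)$ we put $U_\ba:=\bigcap_jU_{\alpha_j}$.

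For $B\subset A$, let $C_q(B)$ be the free abelian group on $B^{q+1}$, with boundary
\[
	d(\alpha_0,\ldots,\alpha_q):=\sum_{j=0}^q(-1)^j(\alpha_0,\ldots,\widehat{\alpha_j},\ldots,\alpha_q).
\]
Consider a family $\eta$ of sections $\eta_\ba\in\Gamma(U_\ba,\sO_\bbT)$ indexed by $\ba\in A^{q+1}$. For a chain $z=\sum n_\ba\ba$, we denote by $\eta_z$ the rational function $\sum n_\ba\eta_\ba$ on the integral scheme $\bbT$. The family is an \emph{invariant cocycle} if
\[
	[\eps]^*\eta_\ba=\eta_{\eps\ba}\quad(\eps\in\Delta),
	\qquad \eta_{dw}=0\quad(w\in C_{q+1}(A)).
\]
The \v Cech complex of sheaves $\sC^\bullet$ of our covering is an equivariant resolution of $\sO_U$. Like any resolution, it maps to an injective resolution $\sI^\bullet$, uniquely up to homotopy. So an invariant cocycle defines a class $[\eta]\in H^q(U/\Delta,\sO_\bbT)$. Since $\partial$ acts on $\sC^\bullet$ componentwise, we have $\partial[\eta]=[\partial\eta]$.

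Let $\xi\neq1$ be a torsion point. We regard it as a morphism $\Spec\bbQ(\xi)\to U$, equivariant for the trivial action of $\Delta_\xi$ on the source. An equivariant sheaf on this point is a $\Delta_\xi$-module, so
\[
	H^q(\xi/\Delta_\xi,\sO_\xi)=H^q(\Delta_\xi,\bbQ(\xi)).
\]
The set $A_\xi:=\{\alpha\in A\mid\xi(\alpha)\neq1\}$ is nonempty, and $\Delta_\xi$ acts freely on it. Thus $C_\bullet(A_\xi)$ is a free resolution of $\bbZ$ over $\bbZ[\Delta_\xi]$; it is exact because prefixing a fixed vertex is a contracting homotopy.

\begin{lemma}\label{lem: pullback}
For an invariant cocycle $\eta$ of degree $q$, the pullback $\xi^*[\eta]$ is represented by the element $z\mapsto\eta_z(\xi)$ of $\Hom_{\Delta_\xi}(C_q(A_\xi),\bbQ(\xi))$.
\end{lemma}

\begin{proof}
As $\bbQ(\xi)$ is divisible, $J^\bullet:=\Hom_\bbZ(C_\bullet(A_\xi),\bbQ(\xi))$ is an injective resolution of the $\Delta_\xi$-module $\bbQ(\xi)$. By definition, $\xi^*$ is induced by a map $\xi^{-1}\sI^\bullet\to J^\bullet$ extending the evaluation $\xi^{-1}\sO_U\to\bbQ(\xi)$. Its composite with $\xi^{-1}\sC^\bullet\to\xi^{-1}\sI^\bullet$ is a map from a resolution to an injective resolution. Componentwise evaluation is another such map, and both extend the same map $\xi^{-1}\sO_U\to\bbQ(\xi)$. Hence they are homotopic.
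\end{proof}

\section{Shintani Generating Class}\label{sec: class}

In this section we recall Shintani's rational functions and identify their coefficients with local homology classes. The cocycle relation will follow at once.

Let $e:=(0,\ldots,0,1)\in\bbR^g$. For $W\subset\bbR^g$, let $\breve W$ be the set of $x$ such that $x-\delta e\in W$ for all sufficiently small $\delta>0$. For any cone $\sigma$ we have $\breve\sigma\subset\sigma\setminus\{0\}$.

\begin{definition}\label{def: G}
For $\ba=(\alpha_1,\ldots,\alpha_g)\in A^g$, let $\sgn(\ba)\in\{0,\pm1\}$ be the sign of $\det(\alpha_j^{(i)})$, and let $\Pi_\ba:=\sum_j[0,1)\alpha_j$. We put
\[
	\cG_\ba:=\sgn(\ba)\,
	\frac{\sum_{\beta\in\breve\Pi_\ba\cap\cO_F}t^\beta}{(1-t^{\alpha_1})\cdots(1-t^{\alpha_g})}
	\in\Gamma(U_\ba,\sO_\bbT).
\]
\end{definition}

Each $1-t^\alpha$ with $\alpha\in A$ is invertible in $\widehat R$. So the localization of $R$ at these elements embeds in $\widehat R$, and we identify each $\cG_z$ with its expansion. To describe this expansion, define for $x\in\bbR^g$ a homomorphism $c_x\colon C_{g-1}(A)\to\bbZ$ by
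\[
	c_x(\ba):=\begin{cases}\sgn(\ba)&\text{if }x\in\sigma_\ba,\\0&\text{otherwise.}\end{cases}
\]
If $\ba$ is a basis of $\bbR^g$, the integer parts of the coordinates of $x-\delta e$ in this basis are constant for small $\delta>0$. Hence $\breve\sigma_\ba$ is the disjoint union of the translates $\breve\Pi_\ba+\sum_j n_j\alpha_j$ with integers $n_j\geq0$. Expanding the geometric series, we obtain
\begin{equation}\label{eq: expansion}
	\cG_z=\sum_{\beta\in\cO_{F+}}a_z(\beta)t^\beta,
	\qquad a_z(\beta)=c_{\beta-\delta e}(z)\ \text{ for all small }\delta>0.
\end{equation}
This holds trivially for a linearly dependent tuple, and therefore for all $z\in C_{g-1}(A)$.

Call $x\in\bbR^g_+$ \emph{generic} if $\Tr(\lambda x)\neq0$ for all $\lambda\in F^\times$. This property is preserved by $\Delta$. A generic point is not in the real span of any $g-1$ elements of $F$, since these are annihilated by some $\Tr(\lambda\,\cdot)$. For $\beta\in\cO_{F+}$, the point $\beta-\delta e$ is generic whenever $\delta$ is small and transcendental, because $\Tr(\lambda(\beta-\delta e))=\Tr(\lambda\beta)-\delta\lambda^{(g)}$.

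Let $X:=\bbR^g_+/\bbR_{>0}$ be the space of positive rays, and write $\bar x$ for the ray of $x$. We identify $X$ with the interior of the standard $(g-1)$-simplex and orient it accordingly, so that $H_{g-1}(X,X\setminus\{\bar x\})=\bbZ$. A tuple $\ba\in A^{q+1}$ gives the singular simplex
\[
	\langle\ba\rangle\colon(y_0,\ldots,y_q)\longmapsto\overline{y_0\alpha_0+\cdots+y_q\alpha_q}.
\]
This defines a $\Delta$-equivariant chain map $z\mapsto\langle z\rangle$ from $C_\bullet(A)$ to the singular chain complex $S_\bullet(X)$.

\begin{lemma}\label{lem: local}
If $x$ is generic and $z\in C_{g-1}(A)$, then $\langle z\rangle$ is a cycle relative to $X\setminus\{\bar x\}$, and its class in $H_{g-1}(X,X\setminus\{\bar x\})=\bbZ$ is $c_x(z)$.
\end{lemma}

\begin{proof}
We may assume that $z$ is a single tuple $\ba$. The proper faces of $\langle\ba\rangle$ miss $\bar x$, since $x$ is generic. If $x\notin\sigma_\ba$, the whole simplex misses $\bar x$ and its class is $0$. If $x\in\sigma_\ba$, then $\ba$ is a basis, and $\langle\ba\rangle$ is an embedded simplex with $\bar x$ in its interior. It is induced on rays by the matrix $(\alpha_j^{(i)})$, so its orientation sign is $\sgn(\ba)$.
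\end{proof}

\begin{proposition}\label{prop: class}
The family $(\cG_\ba)_{\ba\in A^g}$ is an invariant cocycle. Its class
\[
	\cG\in H^{g-1}(U/\Delta,\sO_\bbT)
\]
is called the Shintani generating class.
\end{proposition}

\begin{proof}
Multiplication by $\eps\in\Delta$ has determinant $1$ and sends $e$ to a positive multiple of itself. Hence $\sgn(\eps\ba)=\sgn(\ba)$ and $\eps\breve\Pi_\ba=\breve\Pi_{\eps\ba}$, which gives $[\eps]^*\cG_\ba=\cG_{\eps\ba}$. For $w\in C_g(A)$, the chain $\langle dw\rangle$ is a boundary, so $c_x(dw)=0$ for every generic $x$ by Lemma \ref{lem: local}. Taking $\delta$ transcendental in \eqref{eq: expansion}, we get $\cG_{dw}=0$.
\end{proof}

\section{Specialization to Torsion Points}\label{sec: specialization}

In this section we fix a torsion point $\xi\neq1$ and compute $\partial^k\cG(\xi):=\xi^*(\partial^k\cG)$.

The coordinatewise logarithm identifies $X$ with $\bbR^g/\bbR(1,\ldots,1)$. By Dirichlet's unit theorem, $\Delta_\xi$ acts there freely, as a full lattice of translations. So $\cT_\xi:=\Delta_\xi\backslash X$ is a compact torus of dimension $g-1$, oriented by its universal covering $X$. The complex $S_\bullet(X)$ is then a free resolution of $\bbZ$ over $\bbZ[\Delta_\xi]$, with coinvariants $S_\bullet(\cT_\xi)$. This gives the canonical isomorphism
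\begin{equation}\label{eq: isom}
	H^{g-1}(\xi/\Delta_\xi,\sO_\xi)=H^{g-1}(\Delta_\xi,\bbQ(\xi))
	=H^{g-1}(\cT_\xi,\bbQ(\xi))\xrightarrow{\ \cong\ }\bbQ(\xi),
\end{equation}
where the last map is evaluation on the fundamental class. Recall that the fundamental class is the generator of $H_{g-1}(\cT_\xi)$ whose image in $H_{g-1}(\cT_\xi,\cT_\xi\setminus\{u\})=\bbZ$ is $1$ for every point $u$ \cite[Theorem 3.26]{Hat02}.

\begin{theorem}\label{thm: main}
The function $\cL(\xi\Delta,s)$ extends to an entire function. For every integer $k\geq0$, the isomorphism \eqref{eq: isom} sends $\partial^k\cG(\xi)$ to $\cL(\xi\Delta,-k)$.
\end{theorem}

Before the proof we make \eqref{eq: isom} explicit. The map $\langle\,\cdot\,\rangle\colon C_\bullet(A_\xi)\to S_\bullet(X)$ is a map of free resolutions of $\bbZ$ lifting the identity, hence a homotopy equivalence over $\bbZ[\Delta_\xi]$. It therefore induces a homotopy equivalence of coinvariants
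\[
	C_\bullet(A_\xi)_{\Delta_\xi}\longrightarrow S_\bullet(\cT_\xi).
\]
In particular there is a chain $z\in C_{g-1}(A_\xi)$ whose image on the left is a cycle mapping to the fundamental class. We call any such $z$ a \emph{fundamental chain}. (For $g=2$ one may take $z=\pm(\alpha,\eps\alpha)$, with any $\alpha\in A_\xi$ and a generator $\eps$ of $\Delta_\xi$.) When group cohomology is computed from $C_\bullet(A_\xi)$, the isomorphism \eqref{eq: isom} is evaluation on $z$. By Lemma \ref{lem: pullback}, it sends
\begin{equation}\label{eq: evaluation}
	\xi^*[\eta]\longmapsto\eta_z(\xi)
\end{equation}
for every invariant cocycle $\eta$ of degree $g-1$.

\begin{lemma}\label{lem: one}
Let $z$ be a fundamental chain and let $\beta\in\cO_{F+}$. Then $a_z(\eps\beta)=0$ for all but finitely many $\eps\in\Delta_\xi$, and
\[
	\sum_{\eps\in\Delta_\xi}a_z(\eps\beta)=1.
\]
\end{lemma}

\begin{proof}
Let $x$ be generic, and let $u$ be the image of $\bar x$ in $\cT_\xi$. The orbit $\Delta_\xi\bar x$ is closed and discrete, and the covering $X\to\cT_\xi$ preserves orientations. By excision, the covering induces the summation map
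\[
	\bigoplus_{\eps\in\Delta_\xi}\bbZ=H_{g-1}(X,X\setminus\Delta_\xi\bar x)
	\longrightarrow H_{g-1}(\cT_\xi,\cT_\xi\setminus\{u\})=\bbZ.
\]
By Lemma \ref{lem: local}, the class of $\langle z\rangle$ on the left is $(c_{\eps x}(z))_\eps$. Its image on the right is that of the fundamental class. Hence $\sum_\eps c_{\eps x}(z)=1$.

Now take $x=\beta-\delta e$. As $\delta$ runs over $[0,\beta^{(g)}/2]$, the ray $\bar x$ runs over a compact subset of $X$. Only finitely many $\eps\in\Delta_\xi$ move this set so that it meets a simplex $\langle\ba\rangle$ with $\ba$ occurring in $z$. For all other $\eps$, both $c_{\eps x}(z)$ and $a_z(\eps\beta)$ vanish. Since $\eps x=\eps\beta-\delta\eps^{(g)}e$, formula \eqref{eq: expansion} gives $c_{\eps x}(z)=a_z(\eps\beta)$ for the finitely many remaining $\eps$ once $\delta>0$ is small. A small transcendental $\delta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
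Choose a fundamental chain $z=\sum n_\ba\ba$ and put $f:=\cG_z$. By \eqref{eq: expansion}, the coefficients of $f$ are bounded by $\sum|n_\ba|$. They are supported in $\sigma\setminus\{0\}$, where $\sigma$ is the cone generated by all the vertices of $z$. Moreover, $f$ has as denominator a product of factors $1-t^\alpha$ with $\alpha\in A_\xi$, and these do not vanish at $\xi$. So Proposition \ref{prop: Euler} applies to $f$.

The function $\xi(\beta)N(\beta)^{-s}$ is constant on $\Delta_\xi$-orbits. Grouping the absolutely convergent series $Z(f,s)$ by orbits and using Lemma \ref{lem: one}, we find $Z(f,s)=\cL(\xi\Delta,s)$ for $\re s>1$. Hence $\cL(\xi\Delta,s)$ is entire, and
\[
	\cL(\xi\Delta,-k)=(\partial^kf)(\xi)=\sum_\ba n_\ba\,(\partial^k\cG_\ba)(\xi).
\]
By \eqref{eq: evaluation} for the cocycle $(\partial^k\cG_\ba)$, the right side is the image of $\partial^k\cG(\xi)$ under \eqref{eq: isom}.
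\end{proof}

\begin{remark}\label{rem: same}
We check that our objects agree with those of \cite{BHYY}, signs included. The operator there is the product of the $g$ derivations $t^\beta\mapsto\beta^{(i)}t^\beta$, which is our $\partial$. The family $(\cG_\ba)$ is that of \cite[Proposition 4.2]{BHYY}, where it is viewed in the alternating \v Cech complex. The inclusion of that complex in $\sC^\bullet$ is a map of resolutions, so the two classes coincide. Finally, the isomorphism of \cite[Proposition 5.5]{BHYY} is also evaluation on the fundamental class of $\cT_\xi$. It is written there as evaluation on $\sum\sgn(\ba)\ba$, where $\sigma_\ba$ runs over the maximal cones, modulo $\Delta_\xi$, of a $\Delta_\xi$-stable simplicial fan with generators in $A_\xi$. If the generators of each cone are listed by increasing first coordinate, this sum is one particular fundamental chain.
\end{remark}

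We end with the consequence for Hecke $L$-functions drawn in \cite{BHYY}. Let $\chi$ be a primitive narrow ray class character of conductor $\frf\neq(1)$. Let $\chi_{\mathrm{fin}}$ be the character of $(\cO_F/\frf)^\times$ with $\chi_{\mathrm{fin}}(\beta)=\chi((\beta))$ for totally positive $\beta$ prime to $\frf$, extended by zero to $\cO_F/\frf$. Write its Fourier expansion as $\chi_{\mathrm{fin}}=\sum_\xi\widehat\chi(\xi)\xi$, where $\xi$ runs over the additive characters of $\cO_F/\frf$, and let $U[\frf]$ be the set of nontrivial ones.

\begin{corollary}
If $F$ has narrow class number one, then for every integer $k\geq0$,
\[
	L(\chi,-k)=\sum_{\xi\in U[\frf]/\Delta}\widehat\chi(\xi)\,\partial^k\cG(\xi).
\]
\end{corollary}

\begin{proof}
The character $\chi_{\mathrm{fin}}$ is nontrivial and $\Delta$-invariant. So $\widehat\chi(1)=0$, and $\widehat\chi$ is constant on $\Delta$-orbits. Thus
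\[
	\chi_{\mathrm{fin}}(\beta)=\sum_{\xi\in U[\frf]/\Delta}\widehat\chi(\xi)\sum_{\eps\in\Delta/\Delta_\xi}\xi(\eps\beta).
\]
Multiply by $N(\beta)^{-s}$ and sum over $\Delta\backslash\cO_{F+}$, which parametrizes the nonzero integral ideals. This gives $L(\chi,s)=\sum_{\xi\in U[\frf]/\Delta}\widehat\chi(\xi)\cL(\xi\Delta,s)$, and Theorem \ref{thm: main} applies to each term.
\end{proof}

\end{document}
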